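\documentclass[12pt]{amsart}
\usepackage{amssymb, latexsym, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\Lref[1]{{Lemma~\ref{#1}}}
\newcommand\Pref[1]{{Proposition~\ref{#1}}}
\newcommand\Tref[1]{{Theorem~\ref{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Cor}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Triple Massey products of arbitrary weight]{Triple Massey products of arbitrary weight in Galois cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
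Let $p$ be any prime. A triple Massey product in the mod $p$ Galois cohomology of a field has weight $(n,k,m)$ if its entries have degrees $n$, $k$ and $m$. We prove that over every field, and in every weight, a defined triple Massey product of symbols contains zero. Matzri had proved this in the weights $(n,1,m)$ and $(1,k,1)$. For entries that need not be symbols we determine the weights in which vanishing holds over all fields: they are exactly the weights $(1,k,1)$. In every other weight we give an explicit product that does not contain zero, in which two entries are symbols and the remaining one is a sum of two symbols. The main tools are \Lref{main}, on the common norms of two linked symbols, and \Lref{nof}, which is proved by a reciprocity law on the affine plane.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, let $F$ be a field with absolute Galois group $G_F$, and write $H^n=H^n(G_F,\Z/p\Z)$. Classes $\alpha\in H^n$, $\beta\in H^k$, $\gamma\in H^m$ of positive degrees with $\alpha\beta=0$ and $\beta\gamma=0$ have a triple Massey product
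$$\langle\alpha,\beta,\gamma\rangle\subseteq H^{n+k+m-1}.$$
Following Matzri \cite{Mat19}, we call it a defined 3MP of \textbf{weight} $(n,k,m)$, and we call it \textbf{essential} when $0\notin\langle\alpha,\beta,\gamma\rangle$.

Most work on Massey products over fields concerns entries of degree one. Hopkins and Wickelgren \cite{HoW} showed that for $p=2$ a number field has no essential 3MP of weight $(1,1,1)$. Min\'a\v{c} and T\^an \cite{MT1} extended this to all fields, and conjectured that defined Massey products of three or more degree one classes always contain zero. For triple products the conjecture was settled in \cite{Mat14}, \cite{EM} and \cite{MT2}. It also holds over number fields \cite{HaWi}, and for fourfold products when $p=2$ \cite{MSc1}. For odd $p$, Min\'a\v{c}, T\^an and Tho \cite{MTT} have recently given fourfold counterexamples. The algebra of cochains of $G_F$ is also known not to be formal in general, see \cite{MSc2} and \cite{PQ}.

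For entries of higher degree, the strongest results that we know of are due to Matzri. He proved in \cite{Mat19} that a defined 3MP of symbols contains zero when its weight is $(n,1,m)$ or $(1,k,1)$. He also treated other weights, assuming that each outer symbol has a slot which is a norm from a degree $p$ splitting field of the middle symbol. In \cite{Mat18} he proved that for odd $p$ every defined 3MP of weight $(1,k,1)$ contains zero. These results raise two questions. Does every defined 3MP of symbols contain zero? In which weights does every defined 3MP contain zero?

In this work we answer both questions, for every prime. Sections \ref{sec:not} and \ref{sec:gen} contain the notation and the formal rules for 3MP. In section \ref{sec:lem} we prove the following result on norms.

\medskip
\noindent\textbf{\Lref{main}.}\emph{ Let $F$ be a prime to $p$ closed field of characteristic zero. Let $\theta_1,\theta_2$ be symbols of degree at least $2$ with a common splitting field of degree at most $p$. If $b\in F^\times$ satisfies $\theta_1\cdot(b)=0$ and $\theta_2\cdot(b)=0$, then $b$ is a product of two norms from common splitting fields of $\theta_1,\theta_2$ of degree at most $p$.}

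\medskip
This allows us to remove the slots of the middle symbol one at a time. In section \ref{sec:app} we deduce the characteristic zero case of the first main theorem.

\medskip
\noindent\textbf{\Tref{symbols}.}\emph{ Let $F$ be any field. Every defined 3MP over $F$ whose entries are symbols contains zero, whatever its weight.}

\medskip
Section \ref{sec:1k1} treats arbitrary classes in weight $(1,k,1)$, by an argument that works for all $p$. In section \ref{sec:ess} we construct essential products. For instance, over $\mathbb{C}(s,x_1,x_2,t_1,t_2)$ the product
$$\bigl\langle\,(t_1)(x_1^p-s)+(t_2)(x_2^p-s),\ (s),\ (1-s)\,\bigr\rangle$$
of weight $(2,1,1)$ is defined and essential. This leads to the second main theorem.

\medskip
\noindent\textbf{\Tref{range}.}\emph{ Let $n,k,m\geq1$. If $n=m=1$, then no field has an essential 3MP of weight $(n,k,m)$. Otherwise there is an essential 3MP of weight $(n,k,m)$ over the rational function field in $n+k+m+1$ variables over any field containing a primitive $p$-th root of unity. One of its outer entries is a sum of two symbols, and its other two entries are symbols.}

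\medskip
In section \ref{sec:char} we remove the assumptions on the characteristic and on roots of unity that are made in the proofs of the vanishing statements. One intermediate case, where only the outer entries are assumed to be symbols, is not decided here; see Remark \ref{open}.

\section{Notations and conventions}\label{sec:not}

The prime $p$ is fixed throughout, and $F$ denotes a field.
\begin{itemize}
\item $C(F)=\oplus C^n(F)$ is the algebra of continuous inhomogeneous cochains of $G_F$ with values in $\Fp=\Z/p\Z$. Its differential is $\delta$ and its cohomology is $H(F)=\oplus H^n(F)$. Cup products are written by juxtaposition or with a dot.
\item For an extension $E/F$ we write $\alpha_E=\res_{E/F}(\alpha)$, and we omit the subscript when the field is clear. We say that $E$ splits $\alpha$ if $\alpha_E=0$.
\item A symbol is a product of one or more elements of $H^1(F)$.
\item For $\chi\in H^1(F)$, the fixed field of the kernel of $\chi$ is $F_\chi$.
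\item $F$ is prime to $p$ closed if $G_F$ is a pro-$p$ group. In characteristic zero such a field contains the $p$-th roots of unity, and its extensions of degree $p$ are cyclic.
\item When $F$ contains a primitive $p$-th root of unity we fix one, and write $(a)\in H^1(F)$ for the Kummer class of $a\in F^\times$.
\end{itemize}

In the rest of this section all fields contain a primitive $p$-th root of unity. By the norm residue theorem of Voevodsky and Rost \cite{Voe}, $H^j(F)$ is spanned by symbols for $j\ge1$. We also use its standard consequence that, for $0\neq\chi\in H^1(F)$, the sequence
\begin{equation}\label{cyclic}
H^j(F_\chi)\xrightarrow{\Cor}H^j(F)\xrightarrow{\chi\cdot}H^{j+1}(F)\xrightarrow{\res}H^{j+1}(F_\chi)
\end{equation}
is exact (see \cite{Pos}, \cite{MSu}).

We need three facts about residues.
\begin{itemize}
\item A discrete valuation $v$ on $K$ with residue field $\bar K$ has a residue map $\partial_v:H^{j+1}(K)\to H^j(\bar K)$. For $f\in K^\times$ and units $u_i$ it satisfies
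$$\partial_v\bigl((f)(u_1)\cdots(u_j)\bigr)=v(f)\,(\bar u_1)\cdots(\bar u_j).$$
\item If $K$ is complete with uniformizer $\pi$, then inflation makes $H(K)$ a free $H(\bar K)$-module with basis $1,(\pi)$ (see \cite[Chapter II, Appendix]{Ser}). Hence $H\bigl(F((t_1))\cdots((t_d))\bigr)$ is free over $H(F)$ on the products $(t_{i_1})\cdots(t_{i_r})$ with $i_1<\dots<i_r$ and $r\geq 0$.
\item Let $X$ be a smooth integral surface over a field $\kappa$, and let $q\in X$ be a closed point. For $\xi\in H^3(\kappa(X))$ one has Kato's reciprocity law (\cite{Kato}, see also \cite[Chapter 8]{GS})
\begin{equation}\label{rec}
\sum_{Z\ni q}\partial^Z_q\,\partial_Z(\xi)=0\quad\text{in }H^1(\kappa(q)).
\end{equation}
Here $Z$ runs over the integral curves through $q$. The map $\partial_q^Z$ is the sum, over the points above $q$ on the normalization of $Z$, of the residue followed by corestriction to $\kappa(q)$.
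\end{itemize}

\section{General triple Massey products}\label{sec:gen}

The material in this section is standard, see \cite{Kra} and \cite{Mat19}. We prove the rules in the form in which we use them.

\begin{defn}\label{def}
Let $\alpha\in H^n(F)$, $\beta\in H^k(F)$, $\gamma\in H^m(F)$ satisfy $\alpha\beta=0$ and $\beta\gamma=0$, and let $x,y,z$ be cocycles representing them. A defining system for $(x,y,z)$ is a pair of cochains $(U,W)$ with $\delta U=xy$ and $\delta W=yz$. Its value is the class of the cocycle
$$xW+(-1)^{n+1}Uz.$$
The set of all such values is $\langle\alpha,\beta,\gamma\rangle$.
\end{defn}

This set does not depend on the choice of $x,y,z$, and it is a coset of $\alpha H^{k+m-1}(F)+H^{n+k-1}(F)\gamma$.

\begin{prop}\label{rules}
Let $\mu\in\langle\alpha,\beta,\gamma\rangle$.
\begin{enumerate}
\item $0\in\langle\alpha,\beta,\gamma\rangle$ if and only if $\mu\in\alpha H(F)+\gamma H(F)$.
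\item If $\mu'\in\langle\alpha,\beta',\gamma\rangle$ and $\deg\beta'=\deg\beta$, then $\mu+\mu'\in\langle\alpha,\beta+\beta',\gamma\rangle$.
\item For $\eta\in H^j(F)$, each of $\langle\eta\alpha,\beta,\gamma\rangle$, $\langle\alpha,\beta\eta,\gamma\rangle$ and $\langle\alpha,\beta,\gamma\eta\rangle$ is defined and contains $\mu\eta$ or $-\mu\eta$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from the description as a coset, and (2) follows by adding defining systems.

For (3), let $(U,W)$ have value $\mu$ and let $e$ represent $\eta$. Then $((-1)^jeU,W)$ is a defining system for $(ex,y,z)$ with value $\eta\mu$, and $(U,We)$ is one for $(x,y,ze)$ with value $\mu\eta$. Since $\eta\gamma=\pm\gamma\eta$, some defining system $(U',W')$ for $(x,y,ez)$ has value $\pm\mu\eta$. Then $(U'e,W')$ is a defining system for $(x,ye,z)$ with the same value.
\end{proof}

\begin{prop}\label{transfer}
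Let $E/F$ be a finite separable extension, and let $\alpha\in H^n(F)$, $\gamma\in H^m(F)$, $\beta\in H^k(E)$. If $\langle\alpha_E,\beta,\gamma_E\rangle$ is defined and contains zero, then the same holds for $\langle\alpha,\Cor_{E/F}\beta,\gamma\rangle$.
\end{prop}

\begin{proof}
Let $V=\Fp[G_F/G_E]$. The complex $C(G_F,V)$ is a bimodule over $C(F)$. Let $s:C(G_F,V)\to C(E)$ be restriction to $G_E$ followed by taking the coefficient of the trivial coset. Let $\varepsilon:C(G_F,V)\to C(F)$ be induced by the augmentation. Both are maps of complexes and of $C(F)$-bimodules. In cohomology, $s$ is the Shapiro isomorphism and $\varepsilon=\Cor_{E/F}\circ s$.

Write $\beta=s(\tilde\beta)$. Then $\alpha\tilde\beta=0$ and $\tilde\beta\gamma=0$. So the formulas of Definition \ref{def}, with $y,U,W$ taking values in $V$, give a class $\tilde\mu\in H(G_F,V)$. By construction
$$s(\tilde\mu)\in\langle\alpha_E,\beta,\gamma_E\rangle,\qquad \Cor_{E/F}s(\tilde\mu)=\varepsilon(\tilde\mu)\in\langle\alpha,\Cor_{E/F}\beta,\gamma\rangle.$$
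The first class lies in $\alpha H(E)+\gamma H(E)$. By the projection formula the second lies in $\alpha H(F)+\gamma H(F)$.
\end{proof}

\begin{prop}\label{descent}
Let $L/F$ be a separable algebraic extension whose finite subextensions have degree prime to $p$. A defined 3MP over $F$ that contains zero over $L$ contains zero over $F$.
\end{prop}

\begin{proof}
Take $\mu\in\langle\alpha,\beta,\gamma\rangle$. Then $\mu_E\in\alpha H(E)+\gamma H(E)$ for some finite subextension $E/F$. Corestriction gives $[E:F]\mu\in\alpha H(F)+\gamma H(F)$.
\end{proof}

\section{A lemma on the common norms of two symbols}\label{sec:lem}

In this section $F$ is a prime to $p$ closed field of characteristic zero. Our goal is the following lemma.

\begin{lem}\label{main}
Let $\theta_1,\theta_2\in H(F)$ be symbols of degree at least $2$ with a common splitting field of degree at most $p$. Let $b\in F^\times$ satisfy $\theta_1\cdot(b)=0$ and $\theta_2\cdot(b)=0$. Then
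$$b=\N_{E_1/F}(e_1)\,\N_{E_2/F}(e_2),\qquad e_j\in E_j^\times,$$
where each $E_j/F$ has degree at most $p$ and splits both $\theta_1$ and $\theta_2$.
\end{lem}

We use two results from Rost's theory of norm varieties, which are also the basis of \cite{Mat19}. The first combines Theorem 1.21, Proposition 2.9 and Theorem A.1 of \cite{SJ}. The second is Theorem 5.6 of \cite{SJ}. The chain lemma and the norm principle behind them are proved in \cite{HaWe}.

\begin{thm}\label{norm}
Let $\theta\in H^r(F)$ be a nonzero symbol, $r\geq2$, and let $b\in F^\times$ satisfy $\theta\cdot(b)=0$. Then $b$ is a norm from a splitting field of $\theta$ of degree $p$.
\end{thm}

\begin{thm}\label{chain}
Let $\theta\in H^r(F)$ be a nonzero symbol, $r\geq 2$, and let $K_1,\dots,K_r$ be splitting fields of $\theta$ of degree $p$. Then $\theta=(s_1)\cdots(s_r)$ for some $s_i\in F^\times$ such that $K_i$ splits $(s_1)\cdots(s_i)$ for each $i$.
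\end{thm}

We also need the following known form of B\'ezout's theorem, see \cite[Chapter 4]{Pf}.

\begin{prop}\label{bezout}
Any $r$ forms over $F$ in $r+1$ variables, of degrees prime to $p$, have a nontrivial common zero over $F$.
\end{prop}

\begin{proof}
Let $d_1,\dots,d_r$ be the degrees. The forms define a section of $\oplus\,\mathcal O(d_i)$ on $\mathbb P^r_F$. Its localized top Chern class \cite[\S14.1]{Ful} is a class of zero-cycles on the common zero locus, and has degree $d_1\cdots d_r$. So this locus has a closed point of degree prime to $p$. Such a point is rational.
\end{proof}

The main step is the case of two algebras of degree $p$. The proof finds a line on the hypersurface $\Nrd_{A_1}=\Nrd_{A_2}$ joining a given point to a fixed linear subspace. It is in the spirit of Roitman's use of lines to study zero-cycles on hypersurfaces \cite{Roi}.

\begin{prop}\label{algebras}
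Let $A_1,A_2$ be central division algebras of degree $p$ over $F$, both containing a field $L$ of degree $p$ over $F$. Suppose that $b\in F^\times$ is a reduced norm from both algebras. Then
$$b\in\N_{E/F}(E^\times)\cdot\N_{L/F}(L^\times)$$
for some extension $E/F$ of degree $p$ that splits both algebras.
\end{prop}

\begin{proof}
Choose $z_i\in A_i$ with $\Nrd(z_i)=b$. For $l\in L$, write the reduced characteristic polynomial of $z_il\in A_i$ as
$$T^p+c_{i,1}(l)T^{p-1}+\dots+c_{i,p}(l).$$
Then $c_{i,j}$ is a form of degree $j$ on the $p$-dimensional $F$-vector space $L$. The last coefficients agree for every $l$, because $\Nrd(z_il)=b\N_{L/F}(l)$. The remaining conditions
$$c_{1,j}(l)=c_{2,j}(l),\qquad j=1,\dots,p-1,$$
are $p-1$ homogeneous equations of degrees prime to $p$. By \Pref{bezout} they have a solution $l\in L^\times$. So $u_1=z_1l$ and $u_2=z_2l$ have the same reduced characteristic polynomial $h$, and
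$$b=\Nrd(u_1)\,\N_{L/F}(l^{-1}).$$

If $u_1\in F$, then $\Nrd(u_1)=\N_{L/F}(u_1)$ and we take $E=L$. Otherwise $E=F(u_1)$ is a maximal subfield of $A_1$, the polynomial $h$ is irreducible, and $\Nrd(u_1)=\N_{E/F}(u_1)$. Since $h(u_2)=0$, the field $E$ also embeds in $A_2$. Hence it splits both algebras.
\end{proof}

\begin{proof}[Proof of \Lref{main}]
If both symbols are zero, take $E_1=E_2=F$. If exactly one is nonzero, apply \Tref{norm} to it and take $E_2=E_1$, $e_2=1$. Assume now that both are nonzero. Then their common splitting field $L$ has degree $p$.

Fix $i\in\{1,2\}$. By \Tref{norm}, $b$ is a norm from a degree $p$ splitting field $L_i$ of $\theta_i$. Apply \Tref{chain} to $\theta_i$ and the sequence $L,L_i,\dots,L_i$. We get $\theta_i=(s_1)\cdots(s_r)$, where $L$ splits $(s_1)$ and $L_i$ splits $(s_1)(s_2)$. Let $A_i$ be the symbol algebra of degree $p$ with class $(s_1)(s_2)$. It is a division algebra because $\theta_i\neq0$. Both $L$ and $L_i$ split $A_i$, so both embed in it as maximal subfields. In particular $b$ is a reduced norm from $A_i$.

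Every splitting field of $A_i$ splits $\theta_i$. The lemma therefore follows from \Pref{algebras}.
\end{proof}

\section{Applications of \Lref{main}}\label{sec:app}

\begin{thm}\label{symbols}
Let $F$ be any field, and let $\alpha\in H^n(F)$, $\beta\in H^k(F)$, $\gamma\in H^m(F)$ be symbols with $\alpha\beta=0$ and $\beta\gamma=0$. Then $0\in\langle\alpha,\beta,\gamma\rangle$.
\end{thm}

\begin{proof}
Here we treat characteristic zero; positive characteristic is treated in section \ref{sec:char}. We use induction on $k$, for all fields of characteristic zero at once. By \Pref{descent} we may replace $F$ by the fixed field of a Sylow pro-$p$ subgroup of $G_F$, so we assume that $F$ is prime to $p$ closed. We also assume that $\alpha$ and $\gamma$ are nonzero, since otherwise we can take $x=0$, $U=0$ or $z=0$, $W=0$ in Definition \ref{def}.

The case $k=1$ is Matzri's theorem \cite{Mat19}, and we recall his proof. Write $\beta=(b)$. We can write $\alpha=\alpha'\cdot(a)$ with $(a)(b)=0$. This is clear for $n=1$. For $n\geq2$, apply \Tref{chain} with every $K_i$ equal to the field given by \Tref{norm}, and take $a=s_1$. In the same way $\gamma=(c)\cdot\gamma'$ with $(b)(c)=0$. The product $\langle(a),(b),(c)\rangle$ contains zero by \cite{EM}, \cite{MT2}, or by \Tref{1k1} below. Now apply \Pref{rules}(3) twice.

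Let $k\geq2$. Write $\beta=\beta'\cdot(b)$, where $\beta'$ is a symbol of degree $k-1$ with first slot $(s)$. Put
$$\theta_1=\alpha\beta',\qquad\theta_2=\beta'\gamma.$$
These are symbols of degree at least $2$. Both are split by $F(\sqrt[p]{s})$, and both are annihilated by $(b)$. Take $E_j$ and $e_j$ as in \Lref{main}. By the projection formula,
$$\beta=\sum_{j=1}^2\Cor_{E_j/F}\bigl(\beta'_{E_j}\cdot(e_j)\bigr).$$
Since $E_j$ splits $\theta_1$ and $\theta_2$, the product $\langle\alpha,\beta',\gamma\rangle$ is defined over $E_j$. It contains zero by the induction hypothesis. By \Pref{rules}(3), so does $\langle\alpha,\beta'\cdot(e_j),\gamma\rangle$. Now \Pref{transfer} gives
$$0\in\bigl\langle\alpha,\ \Cor_{E_j/F}\bigl(\beta'_{E_j}\cdot(e_j)\bigr),\ \gamma\bigr\rangle,\qquad j=1,2.$$
Adding these by \Pref{rules}(2) completes the induction.
\end{proof}

The next corollary was proved in \cite{Mat19} for summands that have a slot which is a norm from a degree $p$ splitting field of $\beta$.

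\begin{cor}\label{sums}
Let $\beta$ be a symbol. Let $\alpha=\sum\alpha_i\in H^n(F)$ and $\gamma=\sum\gamma_j\in H^m(F)$, where all the $\alpha_i$ and $\gamma_j$ are symbols annihilated by $\beta$. Then
$$\langle\alpha,\beta,\gamma\rangle\subseteq\sum_i\alpha_iH(F)+\sum_j\gamma_jH(F).$$
\end{cor}

\begin{proof}
Choose cocycles $x_i,y,z_j$ representing $\alpha_i,\beta,\gamma_j$, and cochains with $\delta U_i=x_iy$ and $\delta W_j=yz_j$. The value of $(\sum U_i,\sum W_j)$ is the sum of the values of the $(U_i,W_j)$. By \Tref{symbols} it lies in the stated ideal, which also contains $\alpha$ and $\gamma$.
\end{proof}

\section{3MP of weight $(1,k,1)$}\label{sec:1k1}

For odd $p$ the following theorem is due to Matzri \cite{Mat18}. For $p=2$ it can be deduced from the known description of the kernel of restriction to a biquadratic extension (see \cite{MeT}, \cite{Pos}). For completeness we give one proof for all primes. It carries the Hilbert 90 argument of \cite{EM} and \cite{MT2} over to higher degrees.

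\begin{thm}\label{1k1}
Over any field $F$, every defined 3MP of weight $(1,k,1)$ contains zero.
\end{thm}

\begin{proof}
We assume that $F$ contains a primitive $p$-th root of unity; see section \ref{sec:char} for the general case. Let the product be $\langle a,\beta,c\rangle$, where $a,c:G_F\to\Fp$ are characters.

Let $\Gamma=\langle\sigma\rangle\times\langle\tau\rangle$ with $\sigma,\tau$ of order $p$. We view $\Gamma$-modules as $G_F$-modules through $g\mapsto\sigma^{a(g)}\tau^{c(g)}$. For a $\Z_p[\Gamma]$-lattice $\Lambda$, where $\Z_p$ is the ring of $p$-adic integers, put
$$\cH^j(\Lambda)=H^j_{\mathrm{cont}}\bigl(G_F,\Lambda\otimes\Z_p(k)\bigr).$$
These continuous cochain cohomology groups have long exact sequences and satisfy Shapiro's lemma.

If $\Lambda$ is a permutation lattice, then the reduction map $\cH^k(\Lambda)\to H^k(G_F,\Lambda/p)$ is onto. Indeed, Shapiro's lemma reduces this to $\Lambda=\Z_p$ over a finite extension of $F$. There $H^k$ is spanned by symbols, and Kummer classes lift to $\Z_p(1)$. It follows that $\cH^{k+1}(\Lambda)$ has no $p$-torsion when $\Lambda$ is a permutation lattice.

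Put $P=\Z_p[\Gamma]$, $P_a=\Z_p[\langle\sigma\rangle]$ and $P_c=\Z_p[\langle\tau\rangle]$. Write $\varepsilon$ for the augmentations, and $N_g=1+g+\dots+g^{p-1}$ for $g\in\Gamma$. Define
\begin{align*}
T&=\{(x,y)\in P_a\oplus P_c:\ \varepsilon(x)=\varepsilon(y)\},\\
T'&=\{(w,x,y)\in P\oplus T:\ (\sigma\tau-1)w=N_\sigma y-xN_\tau\}.
\end{align*}

\emph{Step 1: lifting $\beta$ to $T$.} Lift $\beta$ to $\tilde\beta\in\cH^k(\Z_p)$. Since $a\beta=0$, the class $\beta$ lies in $\varepsilon H^k(G_F,P_a/p)$. This is \eqref{cyclic} if $a\neq0$, and is clear if $a=0$. Hence $\tilde\beta\in\varepsilon\cH^k(P_a)+p\cH^k(\Z_p)$. The second summand is contained in the first, because $\varepsilon(N_\sigma)=p$. So $\tilde\beta\in\varepsilon\cH^k(P_a)$, and likewise $\tilde\beta\in\varepsilon\cH^k(P_c)$. The exact sequence $0\to T\to P_a\oplus P_c\to\Z_p\to0$ now gives $t\in\cH^k(T)$ which maps to $\tilde\beta$ under $(x,y)\mapsto\varepsilon(y)$.

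\emph{Step 2: lifting $t$ to $T'$.} For $(x,y)\in T$, the element $u=N_\sigma y-xN_\tau$ maps to zero in $\Z_p[\Gamma/\langle\sigma\tau\rangle]$, so it lies in $(\sigma\tau-1)P$. Thus $T'\to T$ is onto. Its kernel is the permutation lattice $P^{\langle\sigma\tau\rangle}$.

Let $D=\sum_{i=0}^{p-1}i(\sigma\tau)^i$. We have $(\sigma\tau-1)D=p-N_{\sigma\tau}$ and $N_{\sigma\tau}u=0$. So $(x,y)\mapsto(Du,px,py)$ is a $\Gamma$-map $T\to T'$ lifting multiplication by $p$. The obstruction to lifting $t$ is therefore a $p$-torsion element of $\cH^{k+1}(P^{\langle\sigma\tau\rangle})$, hence zero. Let $t'\in\cH^k(T')$ be a lift.

\emph{Step 3: a defining system.} In $P_a/p$ put $e=(\sigma-1)^{p-2}$, so that $(\sigma-1)e=N_\sigma$. The submodule
$$V=\{v\in P_a/p:\ (\sigma-1)v\in\Fp N_\sigma\}$$
has basis $N_\sigma,e$, and $ge=e+a(g)N_\sigma$ for $g\in G_F$. Let $\psi:P/p\to P_a/p$ be given by $\tau\mapsto1$. For $(w,x,y)\in T'$, the defining equation gives $(\sigma-1)\psi(w)=\varepsilon(y)N_\sigma$ in $P_a/p$. So $\psi(w)$ lies in $V$, and its $e$-coordinate is $\varepsilon(y)$.

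The image of $t'$ in $H^k(G_F,V)$ is thus represented by a cocycle $z=z_0N_\sigma+z_1e$, where $z_1$ represents $\beta$. The cocycle condition gives $\delta z_0=-az_1$. Choose $W$ with $\delta W=z_1c$. Then $(-z_0,W)$ is a defining system, with value $\mu=[aW-z_0c]$, and
$$(aW-z_0c)N_\sigma=\delta(We)-z\cdot c.$$
So the image of $\mu$ in $H^{k+1}(G_F,P_a/p)$ under $1\mapsto N_\sigma$ is $-[z]\cdot c$.

The class $[z]\in H^k(G_F,P_a/p)$ comes from $H^k(G_F,P/p)$. By Shapiro's lemma, $H(G_F,P/p)$ is a sum of copies of $H(F_aF_c)$, so it is annihilated by $c$. Hence the image of $\mu$ is zero, which means that $\mu$ vanishes over $F_a$. If $a=0$ then $\mu=0$. Otherwise $\mu\in aH^k(F)$ by \eqref{cyclic}. In both cases the product contains zero.
\end{proof}

\section{Essential 3MP}\label{sec:ess}

Let $\kappa$ be a field containing a primitive $p$-th root of unity. Let $b,c\in\kappa^\times$ be such that $\chi_b=(b)$ and $\chi_c=(c)$ are linearly independent and $(b)(c)=0$. Put $\kappa_b=\kappa(\rho)$, where $\rho^p=b$, and $\kappa_c=\kappa(\sqrt[p]{c})$. In $\kappa(x_1,x_2)$ put
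$$a_1=x_1^p-b,\qquad a_2=x_2^p-b.$$
Since $a_i$ is the norm of $x_i-\rho$, we have $(a_i)(b)=0$.

Each of the two products $\langle(a_i),(b),(c)\rangle$ contains zero. We will show that they cannot both be made zero using the same cochain for $(b)(c)$, and then combine them into one product of weight $(2,1,1)$. An incompatibility of a similar kind, between $\langle a,b,c\rangle$ and $\langle b,c,d\rangle$, underlies the non-formality theorem of Merkurjev and Scavia \cite{MSc2}. For $p=2$, \Lref{nof} is closely related to the results of \cite{STW} on triquadratic extensions.

Fix $\varphi\in C^1(\kappa)$ with $\delta\varphi=\chi_b\chi_c$, that is,
\begin{equation}\label{phi}
\varphi(gh)=\varphi(g)+\varphi(h)-\chi_b(g)\chi_c(h)\qquad(g,h\in G_\kappa).
\end{equation}
As in \cite{EM} and \cite{MTT}, we consider the restrictions of $\varphi$ to $G_{\kappa_b}$ and $G_{\kappa_c}$. These are characters
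$$\omega_b\in H^1(\kappa_b),\qquad\omega_c\in H^1(\kappa_c),$$
and they agree over the field $\kappa_b\otimes_\kappa\kappa_c$. For $h\in G_{\kappa_b}$, apply \eqref{phi} to both sides of $hg=g(g^{-1}hg)$. This gives $\varphi(g^{-1}hg)=\varphi(h)+\chi_b(g)\chi_c(h)$. So the generator $\sigma$ of $\Gal(\kappa_b/\kappa)$ with $\chi_b(\sigma)=1$ satisfies
\begin{equation}\label{twist}
\sigma\omega_b=\omega_b+(c)\quad\text{in }H^1(\kappa_b).
\end{equation}

\begin{lem}\label{nof}
There is no $f\in\kappa(x_1,x_2)^\times$ such that
\begin{equation}\label{both}
(a_i)\cdot\bigl((f)-\omega_c\bigr)=0\quad\text{in }H^2(\kappa_c(x_1,x_2))\quad\text{for both } i=1,2.
\end{equation}
\end{lem}

\begin{proof}
Suppose that $f$ exists. Let $X=\Spec\kappa[x_1,x_2]$, and let $Z_i$ be the curve $a_i=0$. It is an affine line over $\kappa_b$, through the embedding $j_i:\kappa_b\to\kappa(Z_i)$ that sends $\rho$ to $\bar x_i$.

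\emph{Step 1: the divisor of $f$.} Let $Z\subset X$ be an integral curve. The valuation $v_Z$ is unramified in $\kappa_c(x_1,x_2)$, and the residue field of an extension is $\kappa(Z)(\sqrt[p]{c})$. Suppose that $Z\neq Z_i$. The residue of \eqref{both} shows that $v_Z(f)\cdot(\bar a_i)$ vanishes over this residue field. By Kummer theory,
\begin{equation}\label{other}
Z\neq Z_i\ \text{ and }\ p\nmid v_Z(f)\quad\Longrightarrow\quad(\bar a_i)\in\Fp\cdot(c)\subseteq H^1(\kappa(Z)).
\end{equation}
The function $\bar a_2$ has simple zeros on $Z_1$, so there $(\bar a_2)\notin\Fp\cdot(c)$. Hence $p\mid v_{Z_1}(f)$, and by symmetry $p\mid v_{Z_2}(f)$. After multiplying $f$ by powers of $a_1^p$ and $a_2^p$, we may assume that $v_{Z_1}(f)=v_{Z_2}(f)=0$.

\emph{Step 2: the restriction of $f$ to $Z_i$.} Denote this restriction by $f_i\in\kappa(Z_i)^\times$. The residue of the $i$-th equation of \eqref{both} above $Z_i$ gives $(f_i)=\omega_c$ over the field $\kappa(Z_i)\otimes_\kappa\kappa_c$. Over this field we also have $\omega_c=j_i(\omega_b)$. So there are $\lambda_1,\lambda_2\in\Fp$ with
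\begin{equation}\label{onZ}
(f_i)=j_i(\omega_b)+\lambda_i(c)\quad\text{in }H^1(\kappa(Z_i)).
\end{equation}

\emph{Step 3: reciprocity.} Let $\xi=(a_1)(a_2)(f)\in H^3(\kappa(X))$. For $Z\neq Z_1,Z_2$ we have $\partial_Z\xi=v_Z(f)\cdot(\bar a_1)(\bar a_2)$. By \eqref{other} this is a multiple of the constant class $(c)(c)$, so all its residues on the normalization of $Z$ are zero. On the two remaining curves,
$$\partial_{Z_1}\xi=(\bar a_2)(f_1),\qquad\partial_{Z_2}\xi=-(\bar a_1)(f_2).$$

For $r\in\{0,1\}$ let $q_r\in Z_1\cap Z_2$ be the kernel of the map
$$\kappa[x_1,x_2]\to\kappa_b,\qquad x_1\mapsto\rho,\quad x_2\mapsto\sigma^r\rho,$$
and use this map to identify $\kappa(q_r)$ with $\kappa_b$. At $q_r$, the function $\bar a_2$ is a uniformizer on $Z_1$, and $\bar a_1$ is a uniformizer on $Z_2$. The map $j_1$ followed by evaluation at $q_r$ is the identity, while $j_2$ followed by evaluation at $q_r$ is $\sigma^r$. Therefore \eqref{rec} at $q_r$, together with \eqref{onZ} and \eqref{twist}, gives
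$$0=\bigl(\omega_b+\lambda_1(c)\bigr)-\bigl(\sigma^r\omega_b+\lambda_2(c)\bigr)=(\lambda_1-\lambda_2-r)\cdot(c)$$
in $H^1(\kappa_b)$. Subtracting the equations for $r=0$ and $r=1$, we get $(c)=0$ in $H^1(\kappa_b)$. This contradicts the independence of $(b)$ and $(c)$.
\end{proof}

\begin{thm}\label{211}
Let $F=\kappa(x_1,x_2,t_1,t_2)$ and
$$\alpha=(t_1)(a_1)+(t_2)(a_2)\in H^2(F).$$
Then $\langle\alpha,(b),(c)\rangle$ and $\langle(c),(b),\alpha\rangle$ are defined and essential.
\end{thm}

\begin{proof}
Both products are defined, because $(a_i)(b)=0$ and $(b)(c)=0$. The cochain $\chi_c$ is identically zero over $F\kappa_c$. For the first product take a defining system with $W=\varphi$. Its value restricts to $\alpha\omega_c$ over $F\kappa_c$. For the second product take $U(g)=-\varphi(g)-\chi_b(g)\chi_c(g)$, which satisfies $\delta U=\chi_c\chi_b$. The value then restricts to $-\alpha\omega_c$.

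Suppose that one of the products contains zero. By \Pref{rules}(1) there is $u\in H^1(F)$ with $\alpha\cdot(u-\omega_c)=0$ over $F\kappa_c$. Over $\kappa(x_1,x_2)((t_1))((t_2))$ we can write
$$u=(f)+\nu_1(t_1)+\nu_2(t_2),\qquad f\in\kappa(x_1,x_2)^\times,\quad\nu_i\in\Fp.$$
Put $K=\kappa_c(x_1,x_2)$. Over $K((t_1))((t_2))$ we then have
$$\bigl((t_1)(a_1)+(t_2)(a_2)\bigr)\cdot\bigl((f)-\omega_c+\nu_1(t_1)+\nu_2(t_2)\bigr)=0.$$
Expand this in the $H(K)$-basis $1,(t_1),(t_2),(t_1)(t_2)$, using $(t_i)(t_i)=(t_i)(-1)$. The coefficient of $(t_1)(t_2)$ is $\nu_1(a_2)-\nu_2(a_1)$. The nonconstant polynomials $a_1,a_2$ are squarefree and coprime, so their classes in $H^1(K)$ are independent. Hence $\nu_1=\nu_2=0$. The coefficients of $(t_1)$ and $(t_2)$ now give \eqref{both}, contrary to \Lref{nof}.
\end{proof}

\begin{thm}\label{range}
Let $n,k,m\geq1$.
\begin{enumerate}
\item If $n=m=1$, then no field has an essential 3MP of weight $(n,k,m)$.
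\item Suppose that $n\geq2$ or $m\geq2$, and let $\kappa_0$ be a field containing a primitive $p$-th root of unity. Then the rational function field in $n+k+m+1$ variables over $\kappa_0$ has an essential 3MP of weight $(n,k,m)$. One of its outer entries is a sum of two symbols, and its other two entries are symbols.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is \Tref{1k1}. For (2) take $\kappa=\kappa_0(s)$, $b=s$ and $c=1-s$. The classes $(b),(c)$ are independent, and $(b)(c)=0$ by the Steinberg relation. Let $F$ and $\alpha$ be as in \Tref{211}.

Suppose that $n\geq2$, and take $\mu\in\langle\alpha,(b),(c)\rangle$. Let $F'=F(y_1,\dots,y_d)$ with $d=n+k+m-4$. Write $(y_1)\cdots(y_d)=\eta_1\eta_2\eta_3$, where $\eta_1,\eta_2,\eta_3$ are products of $n-2$, $k-1$ and $m-1$ consecutive factors. By \Pref{rules}(3), the product
$$\bigl\langle\eta_1\alpha,\ (b)\eta_2,\ (c)\eta_3\bigr\rangle$$
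is defined over $F'$ and contains $\pm\mu\cdot(y_1)\cdots(y_d)$. It has weight $(n,k,m)$. If it contained zero, then
$$\mu\cdot(y_1)\cdots(y_d)\in\alpha H(F')+(c)H(F').$$
Pass to $F((y_1))\cdots((y_d))$ and take the coefficient of $(y_1)\cdots(y_d)$. We get $\mu\in\alpha H(F)+(c)H(F)$, contrary to \Tref{211}.

If $m\geq2$, apply the same argument to $\langle(c),(b),\alpha\rangle$.
\end{proof}

\begin{rem}\label{open}
\Tref{range} shows that neither outer entry in \Tref{symbols} may be replaced by a sum of two symbols once its degree is at least $2$. It also shows that the ideal in Corollary \ref{sums} cannot be replaced by $\alpha H(F)+\gamma H(F)$. We do not know whether $\langle\alpha,\beta,\gamma\rangle$ can be essential when $\alpha$ and $\gamma$ are symbols and $\beta$ is arbitrary. By Theorems \ref{symbols} and \ref{1k1}, an example would need $k\geq2$ and $(n,m)\neq(1,1)$.
\end{rem}

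\section{The case of an arbitrary base field}\label{sec:char}

So far \Tref{symbols} has been proved in characteristic zero, and \Tref{1k1} for fields containing a primitive $p$-th root of unity. We now complete both proofs. As in \cite{Mat19}, we pass to characteristic zero by means of a complete discrete valuation ring.

\begin{prop}
Theorems \ref{symbols} and \ref{1k1} hold over every field $F$.
\end{prop}

\begin{proof}
If $F$ has characteristic $p$, then $H^j(F)=0$ for $j\geq2$ by \cite[II.2.2]{Ser}, so every defined 3MP is $\{0\}$. Otherwise, adjoining a primitive $p$-th root of unity is an extension of degree prime to $p$. By \Pref{descent} we may assume that $F$ contains such a root. This proves \Tref{1k1}.

It remains to prove \Tref{symbols} when $F$ has positive characteristic different from $p$. There is a complete discretely valued field $K$ of characteristic zero with residue field $F$, see \cite[\S29]{Mats}. By Hensel's lemma it contains a primitive $p$-th root of unity. Inflation along $G_K\to G_F$ is a map of cochain algebras. So it takes symbols to symbols and defining systems to defining systems.

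Let $\mu\in\langle\alpha,\beta,\gamma\rangle$. By the characteristic zero case, the inflation of $\mu$ lies in $\alpha H(K)+\gamma H(K)$. Now $H(K)$ is free over $H(F)$ with basis $1,(\pi)$, where $\pi$ is a uniformizer. Taking the coefficient of $1$ gives $\mu\in\alpha H(F)+\gamma H(F)$. Hence $0\in\langle\alpha,\beta,\gamma\rangle$.
\end{proof}

\end{document}
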